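\documentclass[reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Liouville theorems for compressible flows]{Liouville Theorems for the Compressible Navier--Stokes Equations at Nonzero Mach Number and at Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stationary weak solution of the compressible Navier--Stokes equations on $\R^3$ with bounded density and finite Dirichlet integral is constant, except possibly when its far field is a gas at rest with positive density. No smallness or additional integrability is assumed. The result covers subsonic, sonic and supersonic streams, and vacuum at infinity for every $\gamma>1$. The excluded case is the counterpart of the open Liouville problem for incompressible flow. We also obtain a compressible version of Babenko's theorem on flow past a body at all Reynolds and Mach numbers, and a Liouville theorem for supersonic streams in the plane.
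\end{abstract}

\maketitle

\section{Introduction}

We study steady flows of a viscous barotropic gas in $\R^d$, $d=2,3$:
\begin{align}
\nabla\cdot(\rho v)&=0,\label{mass}\\
\nabla\cdot(\rho v\otimes v)+\nabla P&=\mu\Delta v+(\mu+\lambda)\nabla(\nabla\cdot v)+f,\label{mom}\\
P&=A\rho^\gamma.\label{state}
\end{align}
The unknowns are the density $\rho\ge0$ and the velocity $v$, and $\mu>0$, $\lambda+2\mu>0$, $A>0$, $\gamma>1$ are constants. The force $f\in H^{-1}(\R^d)$ always has compact support, and the main case is $f=0$. By a \emph{$D$-solution} we mean a distributional solution with $v\in H^1_{\rm loc}$ and
\begin{equation}\label{class}
\rho\in L^\infty(\R^d),\qquad \nabla v\in L^2(\R^d).
\end{equation}

The Liouville problem asks whether unforced $D$-solutions are constant. Put
\[
S=\mu\nabla v+(\mu+\lambda)(\nabla\cdot v)I,\qquad
D=\int S:\nabla v\ \ge\ \min(\mu,\lambda+2\mu)\|\nabla v\|_2^2 .
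\]
If the flow approaches a constant state $(\rho_\infty,v_\infty)$ rapidly, then testing \eqref{mom} with $v-v_\infty$ gives
\begin{equation}\label{energy}
D=\av{f,v-v_\infty},
\end{equation}
and the answer is yes. Condition \eqref{class} gives much less decay than this computation needs. For $d=3$ it determines a \emph{far field} $(\rho_\infty,v_\infty)\in[0,\infty)\times\R^3$ by
\begin{equation}\label{far}
v-v_\infty\in L^6,\qquad P-A\rho_\infty^\gamma\in L^6
\end{equation}
(Lemma \ref{lem:far}). These bounds alone do not exclude a supply of energy from infinity.

Most earlier work concerns $v_\infty=0$. Improving a theorem of Chae \cite{Chae}, Li and Yu \cite{LY} solved the problem for smooth solutions with $v\in\dot H^1$ when $d\ge4$. For $d=2,3$ they needed the additional hypothesis $v\in L^{3d/(d-1)}$. Lorentz space variants are in \cite{LN,Zh}, and Jiu, Tan and Yan \cite{JTY} gave integrability criteria in $\R^3$ which do not assume $\nabla v\in L^2$. Cho, Feireisl and Yang \cite{CFY} treated weak solutions with vacuum at infinity. They allow potential forces, and in some cases unbounded density, but require finite mass, finite energy or related growth conditions. For $v_\infty\ne0$, solutions with precise decay have been constructed for small data; see \cite{NP,DN}.

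Our main result removes all hypotheses beyond \eqref{class} in three dimensions, for every far field other than a state of rest with positive density.

\begin{theorem}\label{thm:main}
Let $(\rho,v)$ be a $D$-solution on $\R^3$ with $f=0$. If
\[
v_\infty\ne0\qquad\text{or}\qquad\rho_\infty=0,
\]
then $\rho=\rho_\infty$ and $v=v_\infty$ almost everywhere.
\end{theorem}

\begin{remark}
We do not settle the case $\rho_\infty>0$, $v_\infty=0$. The Mach number then vanishes at infinity, and the question is the analogue of the Liouville problem for incompressible $D$-solutions. That problem is open; see \cite[Remark X.9.4]{Galdi}, and \cite{Wu} for recent progress. Note also that $\nabla v\in L^2$ cannot be replaced by $v\in L^\infty$, as planar viscous shock profiles show.
\end{remark}

For incompressible flow past a body, Babenko \cite{Bab} proved that a $D$-solution with $v_\infty\ne0$ behaves at infinity like the Oseen fundamental solution. We prove a compressible version of this in Lebesgue spaces. Let $\mathbf E$ be the low frequency part of the fundamental solution of \eqref{mass}--\eqref{state} linearized at the far field, as defined after Lemma \ref{lem:symbol}. Let $\mathbf f=\av{f,1}\in\R^3$ be the total force.

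\begin{theorem}\label{thm:force}
Let $(\rho,v)$ be a $D$-solution on $\R^3$ with $\rho_\infty>0$ and $v_\infty\neq0$. Then \eqref{energy} holds, and $U=(\rho-\rho_\infty,v-v_\infty)$ satisfies
\[
U\in L^q\quad(2<q\le6),\qquad U-\mathbf E\mathbf f\in L^2 .
\]
Moreover, $U\in L^2$ if and only if $\mathbf f=0$.
\end{theorem}

In the plane, a finite Dirichlet integral gives no rate of decay to start from. We can nevertheless treat supersonic streams.

\begin{theorem}\label{thm:plane}
Let $(\rho,v)$ be a $D$-solution on $\R^2$ which tends to $(\rho_\infty,v_\infty)$ uniformly as $|x|\to\infty$. Suppose that $\rho_\infty>0$ and $|v_\infty|^2>P'(\rho_\infty)$. Then \eqref{energy} holds. In particular, the solution is constant if $f=0$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:force} and \ref{thm:plane} apply to flows satisfying \eqref{class} outside a bounded Lipschitz body, with $v=0$ on its boundary. Extend $\rho$ and $v$ by zero. By Hardy's inequality \eqref{mass} holds on $\R^d$. Equation \eqref{mom} holds with a force supported on the boundary, and $\av{f,v}=0$. The force on the body is $-\mathbf f$, so \eqref{energy} says that the dissipation equals drag times speed.
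\end{remark}

Theorem \ref{thm:main} needs three different arguments. For a stream of positive density we use Galdi's perturbative approach to Babenko's theorem \cite[Chapter X]{Galdi}. It applies because the linearized symbol has the same weak type at every nonzero Mach number. For a moving vacuum there is no useful linearization. We regard the direction of the stream as time, and localize the pressure estimate of Lions \cite{Lions} to the cross-sections of the level sets of $P$. For a vacuum at rest we cut off along level sets of the Bernoulli function. This is familiar for incompressible flow (see e.g.\ \cite{CW}), but here the Bernoulli function need not have a gradient. We average it over the variable length at which the local Reynolds number is one, and estimate the error in the spirit of \cite{CET}. Theorem \ref{thm:plane} uses two tools from conservation laws: entropies supported in half planes \cite{DiP,Serre}, and an interaction identity of div--curl type \cite{Tartar}.

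Section 2 collects the lemmas used throughout. Theorem \ref{thm:main} is proved in Section 3, and Theorems \ref{thm:force} and \ref{thm:plane} in Section 4.

\subsubsection*{Notations}
\begin{itemize}
\item Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the solution. They do not depend on points, radii or truncation levels.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. For a ball $B$, $u_B$ is the mean of $u$ on $B$, and $\|u\|_{p,B}=(|B|^{-1}\int_B|u|^p)^{1/p}$. We use $(\nabla v)_{ij}=\partial_iv_j$, and take divergences of matrices in the first index.
\item $\bar u=\phi*u$, where $\phi\ge0$ is a fixed smooth mollifier supported in $B(0,1)$.
\item $\beta$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
\item $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla(\nabla\cdot\,)$, $\ h(\rho)=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1}$, and $\Phi=\frac12|v|^2+h(\rho)$.
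\item We choose coordinates with $v_\infty=Ve_1$, $V\ge0$, and write
\[
w=v-v_\infty,\quad \sigma=\rho-\rho_\infty,\quad U=(\sigma,w),\quad P_\infty=A\rho_\infty^\gamma,\quad c^2=P'(\rho_\infty),\quad \Pi=P-P_\infty-c^2\sigma .
\]
\end{itemize}

\section{Lemmas on Oscillation and Integrability}

The density of a weak solution need not be differentiable, but the momentum equation controls its oscillation. We use the following standard estimate.

\begin{lemma}\label{lem:necas}
Let $B$ be a ball of radius $r$ in $\R^d$, $d=2,3$. Suppose $P\in L^\infty(B)$ and $\nabla P=F+\nabla\cdot H$ in $B$. Then, for $(p,p_1)=(2,6/5)$ and for $(p,p_1)=(4/3,1)$,
\[
\|P-P_B\|_{p,B}\lesssim r\|F\|_{p_1,B}+\|H\|_{p,B}.
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$. By Bogovskii's theorem \cite[Section III.3]{Galdi}, each $\varphi\in L^{p'}(B)$ of mean zero is the divergence of a field in $W^{1,p'}_0(B)$ of norm at most $C\|\varphi\|_{L^{p'}(B)}$. Test with this field, and use $W_0^{1,2}\subset L^6$ or $W_0^{1,4}\subset L^\infty$.
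\end{proof}

For a large fixed $L$, define $g\in L^2\cap L^\infty$ by
\begin{equation}\label{gdef}
g(x)^2=\int_{B(x,1)}|\nabla v|^2+\one_{\{|x|<L\}} .
\end{equation}

\begin{lemma}\label{lem:far}
Every $D$-solution on $\R^3$ has a far field satisfying \eqref{far}. If $\rho_\infty>0$, then $U\in L^6$ and
\begin{equation}\label{osc}
\|U-\bar U(x)\|_{2,B(x,1)}+|\nabla\bar U(x)|\lesssim g(x),\qquad U-\bar U\in L^2 .
\end{equation}
The conclusions \eqref{osc} also hold under the hypotheses of Theorem \ref{thm:plane}.
\end{lemma}

\begin{proof}
Suppose a function $u$ satisfies
\begin{equation}\label{osc0}
\inf_{a}\|u-a\|_{2,B(x,1)}\lesssim g(x)\quad\text{for all }x,
\end{equation}
where $a$ runs over constants. Then \eqref{osc} holds with $u$ in place of $U$. The first bound follows from $\int\phi=1$ and $\int\nabla\phi=0$. The second follows from
\[
\|u-\bar u\|_2^2\lesssim\iint_{|x-y|\le1}|u(x)-u(y)|^2\,dx\,dy\lesssim\|g\|_2^2 .
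\]

Poincar\'e's inequality gives \eqref{osc0} for $v$. If $d=3$, Sobolev's inequality provides $v_\infty$. Thus in either dimension $\|v\|_{3,B(x,1)}$ is bounded uniformly in $x$. Now
\begin{equation}\label{gradP}
\nabla P=-\rho v\cdot\nabla v+\nabla\cdot S+f,
\end{equation}
and $f=f_0+\nabla\cdot f_1$ with compactly supported $f_0,f_1\in L^2$. So Lemma \ref{lem:necas} gives \eqref{osc0} for $P$.

For $d=3$ it follows that $\bar P-P_\infty\in L^6$ for some constant $P_\infty$, and that $P-\bar P\in L^2\cap L^\infty$. Since $\bar P$ is Lipschitz, it tends to $P_\infty$ at infinity, and $P_\infty\ge0$. This proves \eqref{far}.

Finally let $\rho_\infty>0$, in either dimension. Then $|\sigma|\sim|P-P_\infty|$, and $|\rho-(\bar P(x)/A)^{1/\gamma}|\lesssim|P-\bar P(x)|$ for large $|x|$. Hence $\rho$ satisfies \eqref{osc0} if $L$ is large.
\end{proof}

Since $\rho\in L^\infty$ and $v\in H^1_{\rm loc}$, the renormalization theorem of DiPerna and Lions \cite{DL} gives, for every $b\in C^1([0,\infty))$,
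\begin{equation}\label{ren}
\nabla\cdot(b(\rho)v)=-\tilde b(\rho)\,\nabla\cdot v,\qquad \tilde b(\rho):=\rho b'(\rho)-b(\rho).
\end{equation}

\begin{lemma}\label{lem:energy}
For every $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{local}
\int\chi\,S:\nabla v=\av{f,\chi w}+\int\Big[\Big(\frac{\rho|w|^2}2+\frac{\Pi}{\gamma-1}\Big)v+(P-P_\infty)w-Sw\Big]\cdot\nabla\chi .
\end{equation}
If $\rho_\infty>0$ and
\begin{equation}\label{flux}
\frac1R\int_{R<|x|<2R}\big(|U|^2+|U|^3\big)\longrightarrow0\qquad(R\to\infty),
\end{equation}
then \eqref{energy} holds.
\end{lemma}

\begin{proof}
All fluxes in \eqref{mom} belong to $L^2_{\rm loc}$, so $\chi w$ is an admissible test function. By \eqref{mass}, the convective term is $\frac12\int\chi\rho v\cdot\nabla|w|^2=-\frac12\int\rho|w|^2v\cdot\nabla\chi$. For $b=\Pi/(\gamma-1)$ we have $\tilde b=P-P_\infty$, so \eqref{ren} gives $\int\chi(P-P_\infty)\nabla\cdot v=\int bv\cdot\nabla\chi$. This proves \eqref{local}.

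If $\rho_\infty>0$, the bracket in \eqref{local} is $O(|U|^2+|U|^3+|\nabla v|^2)$. Take $\chi=1-\beta(|x|/R)$ and let $R\to\infty$.
\end{proof}

The next lemma isolates the perturbation argument of \cite[Chapter X]{Galdi}.

\begin{lemma}\label{lem:boot}
Let $1<p<p_0$ and $q<q_0<\infty$, with $1/p-1/q=1/p_0-1/q_0=1/b>0$. Let the linear operator $T$ be bounded from $L^p$ to $L^q$ and from $L^{p_0}$ to $L^{q_0}$. Suppose that
\[
Y\in L^{q_0},\qquad |F|\le\omega|Y|\ \text{ with }\omega\in L^b,\qquad Y-TF\in L^q .
\]
Then $Y\in L^q$.
\end{lemma}

\begin{proof}
Write $F=(Q_1+Q_2)Y$ with matrices $Q_1,Q_2\in L^b$, where $Q_2$ has compact support and $\|Q_1\|_b$ is small. Then $Q_2Y\in L^p\cap L^{p_0}$, and so $(I-TQ_1)Y\in L^q\cap L^{q_0}$. The operator $TQ_1$ is a contraction on both $L^q$ and $L^{q_0}$. Hence the Neumann series for $Y$ converges in both spaces.
\end{proof}

For $\rho_\infty>0$ and $V>0$, the linearized system is
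\begin{equation}\label{lin}
V\partial_1\sigma+\rho_\infty\nabla\cdot u=0,\qquad \rho_\infty V\partial_1u+c^2\nabla\sigma-\mathcal Lu=F .
\end{equation}
When working with it we take $\rho_\infty=1$. This is achieved by dividing \eqref{mass} and \eqref{mom} by $\rho_\infty$.

\begin{lemma}\label{lem:symbol}
For $\xi\ne0$, \eqref{lin} is equivalent to $(\hat\sigma,\hat u)=E(\xi)\hat F$ with a smooth matrix $E$. For $0<|\xi|\le1$,
\[
|E(\xi)|\lesssim e(\xi):=\sum_{j=-1}^1\frac1{\big|V\xi_1-jc|\xi|\big|+|\xi|^2}.
\]
Moreover $e\in L^{2,\infty}(\R^3)$ and $|\xi|e\in L^{4,\infty}(\R^3)$.
\end{lemma}

\begin{proof}
Put $\tau=V\xi_1$ and $r=|\xi|$. Splitting vectors into their components along and across $\xi$, we find
\begin{equation}\label{symbol}
\hat u_\perp=\frac{\hat F_\perp}{i\tau+\mu r^2},\qquad
(\hat\sigma,\hat u_\parallel)=\frac{(-ir,\,i\tau)\,\hat F_\parallel}{c^2r^2-\tau^2+i(\lambda+2\mu)\tau r^2}.
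\end{equation}
The denominators do not vanish for $r>0$. The real part of the second has modulus at least $cr\big||\tau|-cr\big|$. Its imaginary part has modulus $\gtrsim r^3$ when $|\tau|\ge cr/2$. So for $r\le1$ the second denominator has modulus $\gtrsim r\big(\big||\tau|-cr\big|+r^2\big)$, and $|E|\lesssim e$.

On the sphere $|\xi|=r$, the zone $|V\xi_1-jcr|\le s$ has area at most $4\pi rs/V$, whatever its latitude. Therefore
\[
\big|\{|\xi|\le r_0:\ |V\xi_1-jc|\xi||\le s\}\big|\le2\pi sr_0^2/V .
\]
Let $e_j$ be the $j$th term of $e$. The set $\{e_j>1/t\}$ lies in such a set with $(r_0,s)=(\sqrt t,t)$, and $\{|\xi|e_j>1/t\}$ lies in one with $(r_0,s)=(t,t^2)$. Their measures are thus $O(t^2)$ and $O(t^4)$.
\end{proof}

Fix $\Lambda\in C_c^\infty(B(0,1))$ equal to $1$ near the origin, and use the same letter for the corresponding Fourier multiplier. We define $\mathbf E$ as the inverse Fourier transform of $\Lambda E$. We shall use the following theorem of H\"ormander \cite[Theorem 1.11]{Hor}: a multiplier with symbol in $L^{b,\infty}$, $1<b<\infty$, maps $L^p$ to $L^q$ whenever
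\begin{equation}\label{hor}
1<p\le2\le q<\infty,\qquad 1/p-1/q=1/b .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

It is enough to prove $D=0$. Then $v$ is constant, and so is $P$ by \eqref{gradP}.

\subsection{A stream of positive density}\label{sec:stream}

Let $\rho_\infty=1$ and $V>0$. In this subsection we allow $f\neq0$. The pair $(\sigma,u)$ with $u=\rho w=w+\sigma w$ solves \eqref{lin} with
\[
F=f-\nabla\cdot(\rho w\otimes w+\Pi I)-\mathcal L(\sigma w).
\]
Put $N(U)=(\rho w\otimes w+\Pi I,\ \sigma w)$. By Lemma \ref{lem:symbol},
\begin{equation}\label{fourier}
\Lambda\hat U=\Lambda E\hat f+m\,\widehat{N(U)}\qquad\text{on }\R^3\setminus\{0\},
\end{equation}
where $m$ is smooth away from $0$, supported in the unit ball, and $|m|\lesssim1+|\xi|e\lesssim|\xi|e$ there. Let $T$ be the multiplier with symbol $m$. We can write $T=T_0\nabla$, where the symbol of $T_0$ is $O(e)$. Then \eqref{hor} applies to $T_0$ with $b=2$ and to $T$ with $b=4$. By the Hausdorff--Young inequality, $\mathbf E*f\in L^q$ for every $q>2$.

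Lemma \ref{lem:far} shows that $U-\bar U$ and $U-\Lambda U$ belong to $L^2\cap L^6$. Since $\sigma$ and $\bar U$ are bounded,
\[
|N(U)|\lesssim|U|^2,\qquad |\nabla N(\bar U)|\lesssim g|\bar U|,\qquad |N(U)-N(\bar U)|\lesssim|U-\bar U|+|U-\bar U|^2 .
\]
Thus $\nabla N(\bar U)\in L^{3/2}$ and $N(U)-N(\bar U)\in L^2$. It follows that
\[
\Lambda U=\mathbf E*f+T_0\nabla N(\bar U)+T\big(N(U)-N(\bar U)\big),
\]
because by \eqref{fourier} the difference of the two sides is a polynomial in $L^4+L^6$. In particular $\bar U-T_0\nabla N(\bar U)\in L^4$. Lemma \ref{lem:boot}, with $\omega=Cg$ and $(b,q,q_0)=(2,4,6)$, gives $\bar U\in L^4$. Hence $U\in L^4$.

Now $N(U)\in L^2$, and \eqref{fourier} gives in the same way
\begin{equation}\label{repr}
U-\mathbf E*f-TN(U)=U-\Lambda U\in L^2\cap L^6 .
\end{equation}
Apply Lemma \ref{lem:boot} again, with $\omega=C|U|$, $b=q_0=4$ and $2<q<4$. We obtain
\begin{equation}\label{Lq}
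U\in L^q\qquad(2<q\le6).
\end{equation}
The case $q=3$ implies \eqref{flux} by H\"older's inequality. So \eqref{energy} holds, and $D=0$ if $f=0$.

\subsection{Vacuum: reduction to $P\in L^2$}

For the rest of Section 3 we assume $f=0$ and $\rho_\infty=0$, so that $P\in L^6\cap L^\infty$.

\begin{lemma}\label{lem:L2}
We have $w\in W^{1,6}(\R^3)$; in particular $w$ is bounded and tends to zero at infinity. If $P\in L^2$, then $D=0$.
\end{lemma}

\begin{proof}
The elliptic system $\mathcal Lw=\nabla\cdot(\rho v\otimes w+PI)$ expresses $\nabla w$ through Calder\'on--Zygmund operators applied to $\rho v\otimes w+PI\in L^3+L^6$. Hence $\nabla w\in(L^3+L^6)\cap L^2\subset L^3$, and the Gagliardo--Nirenberg inequality gives $w\in L^{12}$. Then $\rho v\otimes w\in L^6$, so $\nabla w\in L^6$.

Suppose $P\in L^2$. For $k>0$, test \eqref{mom} with the compactly supported field $w_k=(1-k/|w|)_+w$. The convective term is $\frac12\int\rho v\cdot\nabla(|w|-k)_+^2=0$. Since $\nabla w_k\to\nabla w$ in $L^2$ as $k\to0$, we get $D=\int P\,\nabla\cdot v$.

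This integral vanishes by renormalization, as in \cite{CFY}. Take $b(\rho)=\rho\int_0^\rho(Az^\gamma-k)_+z^{-2}\,dz$, for which $\tilde b=(P-k)_+$. The field $b(\rho)v$ is integrable, so \eqref{ren} gives $\int(P-k)_+\nabla\cdot v=0$. Let $k\to0$.
\end{proof}

\subsection{A moving vacuum}

Let $V>0$ and $P\not\equiv0$. Write $x=(t,y)\in\R\times\R^2$ and $w=(w_1,w')$. By Lemma \ref{lem:L2}, $v_1\ge V/2$ outside a fixed ball, and it suffices to bound
\[
Y(s)=\Big(1+\int_{\{P>s\}}P^2\Big)^{1/2}
\]
as $s\to0$. From $P\in L^6$ we know that $Y(s)\lesssim1+s^{-2}$. Fix $0<s<\|P\|_\infty$ and put $\Omega=\{P>s\}$.

\medskip\noindent\texttt{The cross-sections of $\Omega$.}
Use \eqref{ren} with $b=P\beta(8P/s)$. Here $|b|+|\tilde b|\lesssim P\one_{\{P>s/8\}}$. So the function $t\mapsto\int bv_1\,dy$ is integrable, and its derivative has $L^1$ norm $\lesssim Y(s/8)$. Therefore
\[
\int_{\R^2}b\,dy\lesssim Y(s/8)\quad\text{for almost every }t.
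\]
Let $\varphi\ge0$ be a smooth radial mollifier supported in the unit disc, and $\varphi_R=R^{-2}\varphi(\cdot/R)$. All convolutions in this subsection are in $y$. Set
\[
R^2=C_0\,Y(s/8)/s
\]
with a large constant $C_0$ independent of $s$. Since $P\le s/4+b$ everywhere and $b>s$ on $\Omega$, we obtain
\begin{equation}\label{sections}
R\ge1,\qquad\varphi_R*P\le s/2,\qquad|\{y:(t,y)\in\Omega\}|\le R^2,\qquad|\Omega|\le R^4 .
\end{equation}
Write $X(a_1,a_2)=L_t^{1/a_1}L_y^{1/a_2}$. The last two bounds imply
\begin{equation}\label{indicator}
\|\one_\Omega\|_{X(a_1,a_2)}\le R^{2(a_1+a_2)}\qquad(0\le a_1\le a_2\le1).
\end{equation}

\medskip\noindent\texttt{A localized pressure identity.}
The last two components of \eqref{mom} read $\partial_tn+\nabla_y\cdot H+\nabla_yP=0$, where
\[
n=\rho v_1w'-\mu\partial_tw',\qquad H=\rho w'\otimes w'-\mu\nabla_yw'-(\mu+\lambda)(\nabla\cdot v)I .
\]
Both $n$ and $H$ belong to $L^6$. Let $\Gamma=\frac1{2\pi}\log|y|$ and $K=\nabla\Gamma-\varphi_R*\nabla\Gamma$. By Newton's theorem, $|K|\le|y|^{-1}\one_{\{|y|<R\}}$. For $\psi=\sum_jK_j*n_j$ we have
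\begin{equation}\label{pid}
P-\varphi_R*P=-\partial_t\psi-Z,\qquad Z=\sum_{i,j}\partial_i(K_j*H_{ij}).
\end{equation}
Put $u^\sharp=\mathcal Mu+\sum_{i,j}\mathcal M(\mathcal R_i\mathcal R_ju)$, where the maximal operator $\mathcal M$ and the Riesz transforms $\mathcal R_j$ act in $y$. This sublinear operation is bounded on $X(a_1,a_2)$ for $0\le a_1\le1$, $0<a_2<1$. Also
\[
|\psi|\lesssim R\,n^\sharp,\qquad|\nabla_y\psi|\lesssim n^\sharp,\qquad|Z|\lesssim H^\sharp .
\]
Together with \eqref{pid}, these bounds show that $\psi\in W^{1,6}(\R^3)$.

Now take $b=\beta(P/s)$ in \eqref{ren}. Then $|b|+|\tilde b|\lesssim\one_\Omega$, so by density we may test with $\psi$. Using \eqref{pid}, we find
\[
\int bv_1(P-\varphi_R*P)=\int b\,w'\cdot\nabla_y\psi-\int\tilde b\,\psi\,\nabla\cdot v-\int bv_1Z .
\]
By \eqref{sections}, the left side is at least $\frac V4\int_{\{P>2s\}}P-C$. Consequently
\begin{align*}
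\int_{\{P>2s\}}P&\lesssim1+\int_\Omega(\nabla v)^\sharp+\int_\Omega\big[(\rho w\otimes w)^\sharp+|w|(\rho v_1w)^\sharp\big]\\
&\qquad+R\int_\Omega|\nabla v|(\rho v_1w)^\sharp+R\int|\nabla v|(\nabla v)^\sharp\\
&=:1+\int_\Omega(\nabla v)^\sharp+I_1+I_2+I_3 .
\end{align*}

\medskip\noindent\texttt{Estimates of $I_1$, $I_2$, $I_3$.}
Let $\kappa=1/(6\gamma)$, so that $\rho\in X(\kappa,\kappa)$. For almost every $t$,
\[
\int|w|^4dy\le4\|w\|_6^3\|\nabla w\|_2,\qquad
\|w\|_{L_y^{2/\kappa}}\lesssim\|w\|_{L^4_y}^{2\kappa}\|\nabla_yw\|_{L^2_y}^{1-2\kappa}.
\]
Thus $w\in X(\frac12-\kappa,\frac\kappa2)$ and $\rho v_1w\in X(\frac12,\frac{3\kappa}2)$. The integrand of $I_1$ therefore belongs to $X(1-\kappa,2\kappa)$, and that of $I_2$ to $X(1,\frac12+\frac{3\kappa}2)$. H\"older's inequality and \eqref{indicator} give
\[
I_1\lesssim\|\one_\Omega\|_{X(\kappa,1-2\kappa)}\le R^{2-2\kappa},\qquad
I_2\lesssim R\|\one_\Omega\|_{X(0,\frac12-\frac{3\kappa}2)}\le R^{2-3\kappa},\qquad I_3\lesssim R .
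\]
We have proved
\[
\int_{\{P>2s\}}P\lesssim\Big(\frac{Y(s/8)}s\Big)^{1-\kappa}+\int_{\{P>s\}}(\nabla v)^\sharp .
\]

Integrate this over $\tau<s<\|P\|_\infty$. The left side becomes $\int P(P/2-\tau)_+\ge\frac14\int_{\{P>4\tau\}}P^2$. On the right, $s^{\kappa-1}$ is integrable at $0$, and $\int_{\{P>\tau\}}P(\nabla v)^\sharp\lesssim Y(\tau)$. Hence
\[
Y(4\tau)^2\le C_1Y(\tau/8)
\]
with $C_1\ge1$ independent of $\tau$. By iteration, $Y(\tau)\le C_1Y(32^{-j}\tau)^{2^{-j}}$ for all $j$. The last factor tends to $1$, because $1\le Y(s)\lesssim1+s^{-2}$. So $Y\le C_1$, and Lemma \ref{lem:L2} gives $D=0$.

\subsection{A vacuum at rest: integrability and local averages}

Let $V=0$. As in \cite{LY}, the divergence of \eqref{mom} gives
\[
P=(\lambda+2\mu)\nabla\cdot v+\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(\rho v_iv_j),
\]
since the difference of the two sides is harmonic and lies in $L^3+L^6$. Put $\gamma_1=\max(\gamma,3)$, so that $\rho\lesssim P^{1/\gamma_1}$. Define $p_0=6$ and $1/p_{j+1}=1/3+1/(\gamma_1p_j)$. These exponents decrease to $p_*=3(\gamma_1-1)/\gamma_1\ge2$. We have $\nabla v\in L^2\cap L^6$, and the Calder\'on--Zygmund constants are bounded for exponents in $[2,6]$. Hence
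\[
\|P\|_{p_{j+1}}\le C\big(1+\|P\|_{p_j}^{1/\gamma_1}\big)
\]
with $C$ independent of $j$. These norms are therefore bounded, and $P\in L^{p_*}$ by Fatou's lemma. If $\gamma\le3$, Lemma \ref{lem:L2} finishes the proof.

From now on let $\gamma>3$. Then $P\in L^{p_*}$ means $h(\rho)\in L^3$, and so
\begin{equation}\label{Phi3}
\Phi\in L^3 .
\end{equation}
Suppose, for a contradiction, that $D>0$. Then $v\not\equiv0$, and $\rho\not\equiv0$ by Lemma \ref{lem:L2}. Identity \eqref{local} takes the form
\begin{equation}\label{localrest}
\int\chi\,S:\nabla v=\int(\rho\Phi v-Sv)\cdot\nabla\chi .
\end{equation}

Since $\gamma>3$, we can fix $a\in[12/7,2)$ so close to $2$ that $q=3a/(3-a)\in[4,6)$ satisfies
\begin{equation}\label{exps}
\frac1\gamma+\frac3q\le\frac1\gamma+\frac1q+\frac1a\le1 .
\end{equation}
Let $K(x)=c_0(1+|x|^2)^{-5}$ have integral one, put $K_r=r^{-3}K(\cdot/r)$, and write $\av F=\av F(x,r)=(K_r*F)(x)$. Define
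\[
\varrho=\av{\rho^\gamma}^{1/\gamma},\qquad u=\av{|v|^q}^{1/q},\qquad G(x,r)=\sup_{r'\ge r}\|\nabla v\|_{a,B(x,r')}.
\]
The functions $\varrho$ and $u$ are smooth and positive on $\R^3\times(0,\infty)$. Since $a<2$, the maximal theorem gives $G_0:=\sup_rG(\cdot,r)\in L^2$.

\begin{lemma}\label{lem:av}
Let $\partial$ denote $\nabla_x$ or $\partial_r$. Uniformly in $x$ and $r$,
\begin{gather}
|\partial\log\varrho|+|\partial\log u|\lesssim1/r,\qquad r\,\partial_r\log(r\varrho)\ge1-3/\gamma,\label{av1}\\
\big\||v|-u(x,r)\big\|_{q,B(x,r)}+r|\partial u|\lesssim rG,\label{av2}\\
\|P-\av P(x,r)\|_{4/3,B(x,r)}+r|\nabla_x\av P|\lesssim(1+r\varrho u)\,G .\label{av3}
\end{gather}
Moreover, for each fixed $x$,
\begin{equation}\label{reynolds}
r\varrho u\longrightarrow\infty\qquad(r\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\partial K_r|\lesssim K_r/r$, and $r^3K_r$ is nondecreasing in $r$. This gives \eqref{av1}.

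Fix $x,r$, regard $\varrho,u,G$ as numbers, and let $B_j=B(x,2^jr)$. For $F\ge0$,
\begin{equation}\label{dyadic}
\av F\sim\sum_{j\ge0}2^{-7j}\|F\|_{1,B_j}.
\end{equation}
The Sobolev--Poincar\'e inequality and a telescoping sum give $\|v-v_{B_0}\|_{q,B_j}\lesssim2^jrG$. Since $q<7$,
\[
\av{||v|-u|^q}^{1/q}\le2\av{|v-v_{B_0}|^q}^{1/q}\lesssim rG .
\]
Using $\int\partial K_r=0$, we also get $r|\partial(u^q)|\lesssim\av{||v|^q-u^q|}\lesssim u^{q-1}rG$. This proves \eqref{av2}.

By \eqref{dyadic}, $\|\rho\|_{\gamma,B_j}\lesssim2^{7j/\gamma}\varrho$ and $\|v\|_{q,B_j}\lesssim2^{7j/q}u$. By \eqref{exps}, $1/\gamma+1/q<1/2$. So Lemma \ref{lem:necas} and \eqref{gradP} give
\[
\|P-P_{B_j}\|_{4/3,B_j}\lesssim2^{9j/2}(1+r\varrho u)G .
\]
Telescoping and using \eqref{dyadic}, we find $\av{|P-P_{B_0}|}\lesssim(1+r\varrho u)G$. This quantity controls both $|\av P-P_{B_0}|$ and $r|\nabla_x\av P|$, and \eqref{av3} follows.

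Finally take $\chi=1-\beta(|\cdot-x|/r)$ in \eqref{localrest}. H\"older's inequality gives
\[
\Big|\int\chi\,S:\nabla v\Big|\lesssim r\varrho u\,\|\Phi\|_{L^3(B_1\setminus B_0)}+\|v\|_6\|\nabla v\|_{L^2(B_1\setminus B_0)} .
\]
As $r\to\infty$ the left side tends to $D>0$, while the two norms on the annulus tend to zero by \eqref{Phi3} and \eqref{class}. This proves \eqref{reynolds}.
\end{proof}

\subsection{A vacuum at rest: construction of the test function}

Let $\epsilon>0$. By \eqref{av1}, $r\varrho(x,r)$ increases from $0$ to $\infty$, with positive derivative in $r$. So there is a unique smooth function $\ell(x)>0$ with
\begin{equation}\label{ell}
\epsilon\,\ell(x)\,\varrho(x,\ell(x))=1 .
\end{equation}
A star will denote evaluation at $r=\ell(x)$. Our averaged Bernoulli function and cut-off are
\[
\Psi=\tfrac12(u^*)^2+h(\varrho^*),\qquad\chi=\beta(\Psi/\epsilon^2).
\]
All constants below are independent of $\epsilon$.

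Differentiating \eqref{ell} and using \eqref{av1}, we get
\[
|\nabla\log\varrho^*|=|\nabla\log\ell|\lesssim|\nabla_x\log\varrho|^*\lesssim1/\ell .
\]
In particular $|\nabla\ell|\lesssim1$. Then \eqref{av1} and \eqref{av2} give $|\nabla u^*|\lesssim\min(u^*/\ell,G^*)$. By \eqref{av3} and \eqref{ell},
\[
|\nabla h(\varrho^*)|\lesssim|\nabla_x\av P|^*/\varrho^*\lesssim(\epsilon+u^*)G^* .
\]
Altogether,
\begin{equation}\label{gradPsi}
|\nabla\ell|\lesssim1,\qquad|\nabla\log\Psi|\lesssim1/\ell,\qquad|\nabla\Psi|\lesssim(\epsilon+u^*)G^* .
\end{equation}

The function $\chi$ has compact support. Indeed $\ell\ge r_0:=1/(\epsilon\|\rho\|_\infty)$. If $F\in L^p$ with $1\le p<\infty$, then $\sup_{r\ge r_0}\av{|F|}(x,r)\to0$ as $|x|\to\infty$, as one sees by approximating $F$ with compactly supported functions. Applying this to $P$ and $|v|^q$ shows that $\Psi\to0$ at infinity.

On the other hand, fix $x$ and let $\epsilon\to0$. Then $\ell(x)\to\infty$, and \eqref{reynolds} gives
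\begin{equation}\label{exhaust}
\Psi(x)/\epsilon^2\ge\tfrac12(\ell\varrho^*u^*)^2\longrightarrow\infty .
\end{equation}
Thus $\chi\to1$ pointwise.

\subsection{End of the proof of Theorem \ref{thm:main}}

The field $\Psi\nabla\chi$ is the gradient of a function of $\Psi$ which vanishes for $\Psi\le\epsilon^2$. Hence $\int\rho\Psi v\cdot\nabla\chi=0$ by \eqref{mass}, and \eqref{localrest} gives
\begin{equation}\label{remainder}
\Big|\int\chi\,S:\nabla v\Big|\lesssim\int F\,|\nabla\chi|,\qquad F=\rho|\Phi-\Psi||v|+|\nabla v||v| .
\end{equation}

Let $x$ belong to the compact set $\Sigma=\{\epsilon^2\le\Psi\le2\epsilon^2\}$, which contains the support of $\nabla\chi$. Put $B=B(x,\delta\ell(x))$ and $m_B=\inf_BG_0$. By \eqref{gradPsi}, we can fix $\delta\in(0,1/4)$, independently of $x$ and $\epsilon$, so that on $B$ both $\ell$ and $\Psi$ stay within a factor $2$ of their values at $x$. For $y,z\in B$ and $r\ge\ell(y)$ we have $B(y,r)\subset B(z,2r)$. So $G^*\lesssim m_B$ on $B$, and
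\begin{equation}\label{onB}
|\nabla\Psi|\lesssim\epsilon m_B,\qquad|\nabla\chi|\lesssim m_B/\epsilon\qquad\text{on }B .
\end{equation}

Write $\ell,\varrho,u$ for $\ell(x),\varrho^*(x),u^*(x)$. Then $u\le2\epsilon$ and $\varrho\ell\epsilon=1$. The definitions and Lemma \ref{lem:av} give
\begin{gather*}
\|\rho\|_{\gamma,B}\lesssim\varrho,\qquad\|v\|_{q,B}\lesssim\epsilon,\qquad\|\nabla v\|_{a,B}\lesssim m_B,\\
\big\||v|-u\big\|_{q,B}\lesssim\ell m_B,\qquad\|P-A\varrho^\gamma\|_{4/3,B}\lesssim m_B .
\end{gather*}
The elementary inequality $\rho|\rho^{\gamma-1}-\varrho^{\gamma-1}|\le|\rho^\gamma-\varrho^\gamma|$ shows that, on $B$,
\[
F\lesssim\rho|v|(|v|+u)\big||v|-u\big|+|P-A\varrho^\gamma||v|+\rho|v||\Psi-\Psi(x)|+|\nabla v||v| .
\]
By \eqref{exps}, \eqref{onB} and H\"older's inequality, the first and third terms have mean $\lesssim\varrho\ell\epsilon^2m_B=\epsilon m_B$ on $B$. Since $q\ge4$, the second and fourth also have mean $\lesssim\epsilon m_B$. Therefore
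\[
\int_BF|\nabla\chi|\lesssim|B|\,m_B^2\lesssim\int_{\frac13B}G_0^2 .
\]

By Vitali's lemma, finitely many such balls $B_i$ cover $\Sigma$, with the balls $\frac13B_i$ disjoint. Summing over them in \eqref{remainder}, we obtain
\[
\Big|\int\chi\,S:\nabla v\Big|\lesssim\int_{\{\Psi\le4\epsilon^2\}}G_0^2 .
\]
Let $\epsilon\to0$. By \eqref{exhaust} and dominated convergence, the left side tends to $D$ and the right side to $0$. This contradicts $D>0$, and Theorem \ref{thm:main} is proved.

\section{Proofs of Theorems \ref{thm:force} and \ref{thm:plane}}

\subsection{Proof of Theorem \ref{thm:force}}

We proved \eqref{energy} and \eqref{Lq} in Section \ref{sec:stream}. Taking $q=8/3$ in \eqref{Lq} gives $N(U)\in L^{4/3}$, so $TN(U)\in L^2$ by \eqref{hor}. Also $\hat f(\xi)-\mathbf f=O(|\xi|)$ on the unit ball, where $|\xi|e$ is square integrable. Hence $\mathbf E*f-\mathbf E\mathbf f\in L^2$, and \eqref{repr} gives $U-\mathbf E\mathbf f\in L^2$.

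It remains to see that $\mathbf E\mathbf f\notin L^2$ if $\mathbf f\ne0$. Write $\xi=(\xi_1,\xi')$. Choose a sector of the $\xi'$-plane in which the component of $\mathbf f$ orthogonal to $(0,\xi')$ is bounded away from zero. For small $\xi'$ in this sector and $|\xi_1|\le|\xi'|^2$, the first formula in \eqref{symbol} gives $|E\mathbf f|\gtrsim|\xi'|^{-2}$. The integral of $|E\mathbf f|^2$ over this region dominates $\int|\xi'|^{-2}d\xi'=\infty$.

\subsection{Proof of Theorem \ref{thm:plane}}

Write $x=(t,y)$. We shall show that $\int|\bar U(t,y)|^2dy$ is bounded and tends to zero as $|t|\to\infty$. Since $U-\bar U\in L^2$ and $U$ is bounded near infinity, this implies \eqref{flux} and hence the theorem. By \eqref{gdef}, the function $\int g(t,y)^2dy$ already has these two properties.

\medskip\noindent\texttt{Reduction to the Euler equations.}
Fix a small $\delta>0$, depending only on the far field and the pressure law. Constants in $O(\delta)$ depend only on these data; other constants may depend on $\delta$. Put
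\[
W=(\rho_\infty,v_\infty)+\beta(|x|/R_0)\,\bar U,
\]
with $R_0$ so large that $|U|\le\delta$ and $f=0$ for $|x|>R_0-1$. Enlarge $L$ in \eqref{gdef} so that $L>2R_0$. Then $W$ is smooth, stays within $\delta$ of the far field, and satisfies $|\nabla W|\lesssim g$.

Write $X\equiv X'$ if $X-X'=\nabla\cdot H+O(g^2)$ for a smooth field $H=O(g)$. This relation is preserved under multiplication by smooth functions of $W$. Let $\mathcal F(\rho,v)=(\rho v,\rho v\otimes v+PI)$. For $|x|>2R_0$, mollifying \eqref{mass} and \eqref{mom} gives
\[
\nabla\cdot\mathcal F(W)=\nabla\cdot\big[\mathcal F(W)-\overline{\mathcal F(\rho,v)}+(0,\bar S)\big].
\]
The bracket is $O(g)$ by \eqref{osc}. Since $g\ge1$ for $|x|\le2R_0$, we have $\nabla\cdot\mathcal F(W)\equiv0$ on $\R^2$.

For the rest of the proof, $\rho,v,P,\Phi$ and the Mach number $M=|v|/\sqrt{P'(\rho)}$ refer to the state $W$. Let $\theta$ be the angle of $v$, and let $\partial_\tau,\partial_n$ be the derivatives in the directions $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. Put $Z=(\theta,P-P_\infty)$ and $\zeta=\Phi-\frac12V^2-h(\rho_\infty)$. Then $(Z,\zeta)$ are coordinates near the far field. The usual linear combinations of the Euler equations give
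\[
\rho v\cdot\nabla\zeta\equiv0,\qquad\rho|v|^2\partial_\tau\theta+\partial_nP\equiv0,\qquad(M^2-1)\partial_\tau P+\rho|v|^2\partial_n\theta\equiv0 .
\]
The last two can be written as $\partial_tZ+\mathcal C(Z,\zeta)\partial_yZ\equiv0$. The matrix $\mathcal C(0,0)$ has the real, distinct, nonzero eigenvalues $\pm(V^2/c^2-1)^{-1/2}$. Let $(r,s)$ be Riemann invariants for $\mathcal C(Z,0)$, chosen as local coordinates vanishing at $Z=0$. Let $a_\pm(r,s)$ be the corresponding eigenvalues. Then
\begin{equation}\label{riemann}
\partial_tr+a_+\partial_yr\equiv O(|\zeta|g),\qquad\partial_ts+a_-\partial_ys\equiv O(|\zeta|g).
\end{equation}

\medskip\noindent\texttt{Estimate of $\zeta$.}
For $k_0>0$ put $z_0=(|\zeta|-k_0)_+$. This function has compact support. Multiply $\nabla\cdot(\rho v)\equiv0$ by $z_0^2$, multiply $\rho v\cdot\nabla\zeta\equiv0$ by $2z_0\operatorname{sgn}\zeta$, and add. Both multipliers are $O(z_0)$ and have gradient $O(g)$, uniformly in $k_0$. After division by $\rho_\infty V$, we obtain a compactly supported Lipschitz field $J^0=z_0^2\rho v/(\rho_\infty V)+O(z_0g)$ with divergence $O(g^2)$. By Young's inequality,
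\begin{equation}\label{J0}
J^0=z_0^2\big((1,0)+O(\delta)\big)+O(g^2),\qquad\nabla\cdot J^0=O(g^2).
\end{equation}
The divergence theorem on a half plane now gives
\begin{equation}\label{slice}
\int\big(z_0^2+|J^0_1|\big)(t,y)\,dy\lesssim\int_{\{|x_1|\ge|t|\}}|\nabla\cdot J^0|+\int g(t,y)^2\,dy .
\end{equation}
Letting $k_0\to0$, we see that $\int\zeta(t,y)^2dy$ is bounded and tends to zero as $|t|\to\infty$.

\medskip\noindent\texttt{Entropies vanishing near the far field.}
For $k>0$ put $z=(|r|-k)_+$, and set
\[
b_1=-\frac{\partial_sa_+}{a_+-a_-},\qquad b_2=\frac{\partial_ra_-}{a_+-a_-}.
\]
On a square of side $O(\delta)$, centered at $0$ and containing the range of $(r,s)$, consider the system
\begin{align*}
\alpha_1(r,s)&=2z\operatorname{sgn}r+\int_0^s(b_1\alpha_1+b_2\alpha_2)(r,s')\,ds',\\
\alpha_2(r,s)&=\int_0^r(b_1\alpha_1+b_2\alpha_2)(r',s)\,dr' .
\end{align*}
Take as the norm of $\alpha=(\alpha_1,\alpha_2)$ the least $C$ such that $\alpha$ is $C$-Lipschitz and $|\alpha|\le Cz$. Since $z$ is nondecreasing in $|r|$, the integral operator has norm $O(\delta)$, uniformly in $k$. So there is a solution with bounded Lipschitz constant and $|\alpha_1-2z\operatorname{sgn}r|+|\alpha_2|\le O(\delta)z$.

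By the choice of $b_1,b_2$, the forms $\alpha_1dr+\alpha_2ds$ and $a_+\alpha_1dr+a_-\alpha_2ds$ are closed. Let $\eta_1,\eta_2$ be their primitives vanishing at the origin. They vanish on $r=0$, and so $(\eta_1,\eta_2)=z^2\big((1,a_+(0))+O(\delta)\big)$. Multiply the equations \eqref{riemann} by $\alpha_1$ and $\alpha_2$, and add. As before, we obtain a compactly supported Lipschitz field $J=(\eta_1,\eta_2)+O(zg)$ with
\begin{equation}\label{J}
J=z^2\big((1,a_+(0))+O(\delta)\big)+O(g^2),\qquad\nabla\cdot J=O(g^2+z|\zeta|g).
\end{equation}
In particular, \eqref{slice} also holds with $z,J$ in place of $z_0,J^0$.

\medskip\noindent\texttt{Estimate of $r$ and $s$.}
To control the term $z|\zeta|g$, we use that sound waves cross the streamlines. Put $\Theta(t,y)=\int_{-\infty}^yJ_1(t,y')\,dy'$. Then $\partial_t\Theta=-J_2+\int_{-\infty}^y\nabla\cdot J\,dy'$. Integrating $\Theta\,\nabla\cdot J^0$ by parts gives
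\[
\Big|\int(J^0_1J_2-J^0_2J_1)\Big|\le\|J_1\|_{L^\infty_tL^1_y}\|\nabla\cdot J^0\|_1+\|J^0_1\|_{L^\infty_tL^1_y}\|\nabla\cdot J\|_1\lesssim1+\|z\zeta\|_2,
\]
where the last step uses \eqref{J0}--\eqref{J}. Since $z,z_0,g$ are bounded, the integrand on the left equals $\big(a_+(0)+O(\delta)\big)z^2z_0^2+O(g^2)$. As $a_+(0)\ne0$, letting $k_0\to0$ yields
\[
\|z\zeta\|_2^2\lesssim1+\|z\zeta\|_2 .
\]
This norm is finite because $z$ has compact support. It is therefore bounded independently of $k$, and $r\zeta\in L^2$.

Now $|\nabla\cdot J|\lesssim g^2+|r\zeta|g$, and the right side is integrable and independent of $k$. Let $k\to0$ in \eqref{slice} for $z,J$. We conclude that $\int r(t,y)^2dy$ is bounded and tends to zero as $|t|\to\infty$. Exchanging the two families gives the same for $s$. Since $|\bar U|\lesssim|r|+|s|+|\zeta|$ for $|x|>2R_0$, the proof is complete.

\end{document}
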